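\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Stationary fluctuations by coupling]{Stationary fluctuations of
the boundary driven exclusion process by a coupling argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{60K35, 82C22, 60F05}

\keywords{Exclusion process, reservoirs, density fluctuations, random
permutations, coupling}

\begin{abstract}
We give a short proof of the central limit theorem of Landim,
Milan\'es and Olla for the stationary density field of the symmetric
simple exclusion process with reservoirs. A coupling with a product
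measure reduces it to the central limit theorem for independent
variables.
\end{abstract}


\maketitle

\section{Introduction}

A particle system whose ends are held at different densities settles
in a state which carries a current, and in which distant sites are
typically correlated. Spohn \cite{s} computed these correlations for
the symmetric simple exclusion process, and Landim, Milan\'es and Olla
\cite{lmo} proved that the stationary density fluctuations are
asymptotically Gaussian. Our aim is to give an elementary and
self-contained proof of their theorem.

The process lives on the sites $1,\dots,N-1$, between a reservoir of
density $\alpha$ on the left and one of density $\beta\ge\alpha$ on
the right. Put $\theta=\beta-\alpha$, $\bar\rho(u)=\alpha+\theta u$
and $\chi(r)=r(1-r)$. The theorem asserts that the fluctuation field
$Y^N$ of the stationary configuration has a centered Gaussian limit
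with covariance kernel
\begin{equation}\label{kernel}
\chi(\bar\rho(u))\,\delta(u-v)\;-\;\theta^2\,(u\wedge v-uv)\;.
\end{equation}

Our strategy is suggested by this formula. The first term is the
covariance of a white noise, and $u\wedge v-uv$ is that of a Brownian
bridge. Adding to the limit field $\theta$ times an independent bridge
should therefore give white noise. We realize this relation at finite
$N$. Take $N$ independent uniform variables $U_x$, and occupy site $x$
with probability $\beta$ if $U_x\le x/N$ and with probability $\alpha$
otherwise. This produces a product measure, whose fluctuation field we
call $W^N$. If the condition $U_x\le x/N$ is replaced by the condition
that the \emph{rank} of $U_x$ is at most $x$, the same rule produces
exactly the stationary state. A variance estimate then gives
\begin{equation}\label{idea}
Y^N+\theta B^N\;=\;W^N+O(N^{-1/4})\;,
\end{equation}
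where $B^N$ is the empirical process of the sample. Both $W^N$ and
$B^N$ are sums of independent variables. Moreover $B^N$ is independent
of $Y^N$, since it carries no information on the ranks. It remains to
divide one characteristic function by another. The same variance
estimate gives tightness.

The proof in \cite{lmo} is dynamical. It uses the hydrodynamic
replacement lemma, bounds on time-dependent correlations, tightness in
path space and a martingale problem. The static approaches we know of
rest on the matrix product representation \cite{delo}, on estimates
for cumulants of every order \cite[Appendix A]{dls},
\cite[Section 9]{f2}, or on the theory of strongly Rayleigh measures
\cite{bbl,w,glp}. None of these tools is needed here.

The closest earlier work concerns reservoirs of densities $0$ and $1$.
In that case the description of the stationary state by the
exceedances of a uniform permutation comes from Corteel and Williams
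\cite{cw} and Steingr\'{\i}msson and Williams \cite{sw}; see
\cite[Section 5]{f1}. The Gaussian fluctuations of the exceedances
were obtained by Barbour and Janson \cite{bj}, who extended
Hoeffding's combinatorial central limit theorem \cite{ho} by Stein's
method, and by F\'eray \cite{f1} through cumulants. For general
densities, Astoquillca, Floreani and Gonz\'alez-Casanova \cite{afg}
wrote the stationary state as a mixture of product measures with
marginals $\alpha$ and $\beta$, and rederived the product formula
\eqref{moments}, known from the matrix representation. Proposition
\ref{rep} below thus combines known facts; we verify it directly from
the generator. The comparison of a rank statistic with a sum of
independent variables by conditioning on the ordered sample is an idea
of H\'ajek \cite{ha}, and Lemma \ref{var} is a form of the variance
computation in \cite{ho}. Uniform order statistics also yield the
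stationary fluctuations of the harmonic process \cite{rt}, where the
bridge enters with the opposite sign. What we add is the coupling
\eqref{idea} and the resulting proof, for all reservoir densities at
once.

\section{Notation and results}

Let $N\ge2$, $\Lambda_N=\{1,\dots,N-1\}$ and
$0\le\alpha\le\beta\le1$, and keep the notation $\theta$, $\bar\rho$,
$\chi$ of the introduction. For $\eta\in\{0,1\}^{\Lambda_N}$, write
$\eta^{x,x+1}$ for $\eta$ with the values at $x$ and $x+1$ exchanged,
and $\eta^x$ for $\eta$ with the value at $x$ flipped. The generator
of the process is
\begin{align*}
L_Nf(\eta)\;=\;&\sum_{x=1}^{N-2}\{f(\eta^{x,x+1})-f(\eta)\}
\;+\;c_\alpha(\eta(1))\,\{f(\eta^1)-f(\eta)\}\\
&+\;c_\beta(\eta(N-1))\,\{f(\eta^{N-1})-f(\eta)\}\;,
\end{align*}
where $c_r(0)=r$ and $c_r(1)=1-r$. From any state the chain can reach
the full configuration if $\beta>0$, and the empty one if $\beta=0$.
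Hence it has exactly one stationary measure, $\nu^N_{\alpha,\beta}$.
Set $\rho^N(x)=E_{\nu^N_{\alpha,\beta}}[\eta(x)]$ and, for $H$ in
$C([0,1])$,
\begin{equation}\label{field}
Y^N(H)\;=\;N^{-1/2}\sum_{x\in\Lambda_N}H(x/N)\,
\{\eta(x)-\rho^N(x)\}\;.
\end{equation}

The functions $e_n(u)=\sqrt2\sin(n\pi u)$, $n\ge1$, are the
eigenfunctions of the Dirichlet Laplacian $\Delta$ on $[0,1]$. For
real $k>0$, let $\mc H_k$ be the space of $H\in L^2[0,1]$ with
$\sum_n(n\pi)^{2k}(H,e_n)^2<\infty$, and let $\mc H_{-k}$ be its dual,
with norm
\[
\|Y\|_{-k}^2\;=\;\sum_{n\ge1}(n\pi)^{-2k}\,Y(e_n)^2\;.
\]
If $k>1/2$, the Schwarz inequality shows that $\mc H_k$ embeds
continuously in $C([0,1])$, so that $Y^N$ belongs to $\mc H_{-k}$.
The kernel of $(-\Delta)^{-1}$ is $u\wedge v-uv$, and the bilinear
form corresponding to \eqref{kernel} is
\begin{equation}\label{cov}
\mc C(H,G)\;=\;\int_0^1\chi(\bar\rho)\,H\,G\,du
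\;-\;\theta^2\int_0^1[(-\Delta)^{-1}H]\,G\,du\;.
\end{equation}

\begin{theorem}\label{main}
Let $k>1/2$, and let $q_N$ be the law of $Y^N$ on $\mc H_{-k}$ under
$\nu^N_{\alpha,\beta}$. Then $q_N$ converges weakly, as $N\to\infty$,
to the centered Gaussian measure $q$ on $\mc H_{-k}$ with covariance
$\mc C$.
\end{theorem}

For $k>5/2$ this is \cite[Theorem 2.1]{lmo}. We prove it in Section
\ref{fluct} from a construction of $\nu^N_{\alpha,\beta}$ which is
justified in Section \ref{stat}.

\begin{remark}
Unless $\alpha=\beta\in\{0,1\}$, the range $k>1/2$ is optimal. Indeed,
$\mc C(e_n,e_n)$ tends to $\int_0^1\chi(\bar\rho)\,du>0$, while a
Gaussian measure on $\mc H_{-k}$ with covariance $\mc C$ must satisfy
$\sum_nn^{-2k}\mc C(e_n,e_n)<\infty$.
\end{remark}

\begin{remark}
The construction is specific to the setting of the theorem. We do not
treat the time-dependent fluctuations studied in \cite{lmo}, nor the
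variants in higher dimension and with longer jumps mentioned there.
\end{remark}

\section{Stationary fluctuations}\label{fluct}

In this section we build the stationary state and a product measure on
one probability space, and compare their fluctuation fields.

Let $U_1,\dots,U_N$ and $V=(V_1,\dots,V_{N-1})$ be independent
variables, uniform on $[0,1]$. Define the ranks and the counts
\[
\sigma(x)=\#\{y:U_y\le U_x\}\quad(1\le x\le N)\;,\qquad
M_x=\#\{y:U_y\le x/N\}\quad(x\in\Lambda_N)\;.
\]
Relabelling the $U_y$ by a fixed permutation $\tau$ preserves their
joint law, does not change $M=(M_x)$, and turns $\sigma$ into
$\sigma\circ\tau$. Therefore $\sigma$ is a uniform permutation of
$\{1,\dots,N\}$, and $\sigma$, $M$, $V$ are independent. For $x$ in
$\Lambda_N$, let
\begin{equation}\label{conf}
\begin{aligned}
\eta(x)\;&=\;\one\big\{V_x\le\alpha+\theta\,\one\{\sigma(x)\le x\}
\big\}\;,\\
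\xi(x)\;&=\;\one\big\{V_x\le\alpha+\theta\,\one\{\sigma(x)\le M_x\}
\big\}\;.
\end{aligned}
\end{equation}

\begin{proposition}\label{rep}
The configuration $\eta$ has law $\nu^N_{\alpha,\beta}$.
\end{proposition}

The proof is given in Section \ref{stat}. In particular
$\rho^N(x)=\bar\rho(x/N)$, and from now on $Y^N$ is the field
\eqref{field} of this $\eta$. As for $\xi$, the condition
$\sigma(x)\le M_x$ is equivalent to $U_x\le x/N$. Hence $\xi(x)$ is a
function of $(U_x,V_x)$, and the $\xi(x)$ are independent Bernoulli
variables with means $\bar\rho(x/N)$. Set
\begin{align*}
W^N(H)\;&=\;N^{-1/2}\sum_{x\in\Lambda_N}H(x/N)\,
\{\xi(x)-\bar\rho(x/N)\}\;,\\
B^N(H)\;&=\;N^{-1/2}\sum_{x\in\Lambda_N}H(x/N)\,\frac{M_x-x}{N}\;.
\end{align*}
Both \eqref{idea} and tightness come from the next estimate.

\begin{lemma}\label{var}
Let $Z_x=g_x(\sigma(x),V_x)$, $x\in\Lambda_N$, where the $g_x$ are
bounded measurable functions. Then
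$\Var\big(\sum_xZ_x\big)\le2\sum_x\Var(Z_x)$.
\end{lemma}

\begin{proof}
We may assume that $E[Z_x]=0$. Let $a_x(i)=\int_0^1g_x(i,v)\,dv$, so
that $\sum_{i=1}^Na_x(i)=0$ and
$N^{-1}\sum_{i=1}^Na_x(i)^2\le E[Z_x^2]$. For $x\ne y$,
\[
E[Z_xZ_y]\;=\;\frac{\sum_{i\ne j}a_x(i)a_y(j)}{N(N-1)}
\;=\;-\,\frac{\sum_ia_x(i)a_y(i)}{N(N-1)}
\;\le\;\frac{E[Z_x^2]+E[Z_y^2]}{2(N-1)}\;.
\]
The off-diagonal terms thus add up to at most $\sum_xE[Z_x^2]$.
\end{proof}

\begin{proposition}\label{couple}
For every $H$ in $C([0,1])$,
\[
E\Big[\big\{W^N(H)-Y^N(H)-\theta B^N(H)\big\}^2\Big]
\;\le\;\|H\|_\infty^2\,N^{-1/2}\;.
\]
\end{proposition}

\begin{proof}
Condition on $M$. This does not affect the law of $(\sigma,V)$, and it
makes $D_x=\xi(x)-\eta(x)$ a function of $(\sigma(x),V_x)$. By
\eqref{conf}, $D_x$ equals the sign of $M_x-x$ if
$\alpha<V_x\le\beta$ and $x\wedge M_x<\sigma(x)\le x\vee M_x$, and it
vanishes otherwise. Hence
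\[
E[D_x\mid M]\;=\;\theta\,\frac{M_x-x}{N}\;,\qquad
E[D_x^2\mid M]\;=\;\theta\,\frac{|M_x-x|}{N}\;.
\]
By the first identity, $\theta B^N(H)$ is the conditional mean of
$W^N(H)-Y^N(H)=N^{-1/2}\sum_xH(x/N)D_x$. The quantity to be estimated
is therefore the expected conditional variance of this sum. By Lemma
\ref{var} and the second identity, it is at most
\[
\frac{2\,\|H\|_\infty^2}{N^2}\sum_{x\in\Lambda_N}E|M_x-x|\;.
\]
Since $M_x$ is binomial with mean $x$ and variance at most $N/4$, we
have $E|M_x-x|\le\sqrt N/2$, which gives the bound.
\end{proof}

We use Lindeberg's central limit theorem in the following form. If
$S_N$ is a sum of independent centered variables, each bounded in
absolute value by a constant $\varepsilon_N\to0$, and if
$E[S_N^2]\to s\in[0,\infty)$, then $E[e^{iS_N}]\to e^{-s/2}$.

\begin{corollary}\label{char}
For every $H$ in $C([0,1])$,
$E[e^{iY^N(H)}]\to e^{-\mc C(H,H)/2}$.
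\end{corollary}

\begin{proof}
Both $W^N(H)$ and
\[
B^N(H)\;=\;\sum_{y=1}^N\Big(N^{-3/2}\sum_{x\in\Lambda_N}H(x/N)
\big[\one\{U_y\le x/N\}-x/N\big]\Big)
\]
are sums of independent centered variables bounded by
$\|H\|_\infty N^{-1/2}$. The covariance of $\one\{U_y\le u\}$ and
$\one\{U_y\le v\}$ is $u\wedge v-uv$. The variances of $W^N(H)$ and
$B^N(H)$ are thus Riemann sums, which converge respectively to
\[
s_W=\int_0^1\chi(\bar\rho)H^2\,du\;,\qquad
s_B=\int_0^1\!\!\int_0^1(u\wedge v-uv)\,H(u)H(v)\,du\,dv\;.
\]
Now $Y^N(H)$ is a function of $(\sigma,V)$ and $B^N(H)$ is a function
of $M$, so they are independent. By Proposition \ref{couple},
\[
\Big|\,E[e^{iY^N(H)}]\;E[e^{i\theta B^N(H)}]-E[e^{iW^N(H)}]\,\Big|
\;\le\;\|H\|_\infty N^{-1/4}\;.
\]
The last two expectations tend to $e^{-\theta^2s_B/2}\neq0$ and
$e^{-s_W/2}$. The first one therefore tends to
$e^{-(s_W-\theta^2s_B)/2}=e^{-\mc C(H,H)/2}$.
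\end{proof}

Only tightness is still missing.

\begin{proof}[Proof of Theorem \ref{main}]
Since $e_n^2\le2$ and $\Var(\eta(x))\le1/4$, Lemma \ref{var} gives
$E[Y^N(e_n)^2]\le1$ for all $n$ and $N$. Fix $1/2<\ell<k$. Then
\[
\sup_NE\big[\|Y^N\|_{-\ell}^2\big]\;\le\;
\sum_{n\ge1}(n\pi)^{-2\ell}\;<\;\infty\;.
\]
Closed balls of $\mc H_{-\ell}$ are compact in $\mc H_{-k}$, so
$(q_N)$ is tight by Chebyshev's inequality. For $H\in\mc H_k$ the map
$Y\mapsto e^{iY(H)}$ is bounded and continuous on $\mc H_{-k}$. By
Corollary \ref{char}, every limit point of $(q_N)$ has characteristic
functional $H\mapsto e^{-\mc C(H,H)/2}$. This determines it as the
centered Gaussian measure with covariance $\mc C$.
\end{proof}

\section{The stationary state}\label{stat}

Here we prove Proposition \ref{rep} by testing the generator on
products of occupation variables. Extend every configuration to
$\{0,\dots,N\}$ by $\eta(0)=\alpha$, $\eta(N)=\beta$, and let
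\[
f_A(\eta)\;=\;\prod_{x\in A}\{\eta(x)-\alpha\}\;,\qquad
A\subset\{0,\dots,N\}\;.
\]

\begin{lemma}\label{mom}
Let $\eta$ be given by \eqref{conf}, and let
$A=\{x_1<\dots<x_n\}\subset\{0,\dots,N\}$ with $1\le n<N$. Then
\begin{equation}\label{moments}
E[f_A(\eta)]\;=\;\theta^n\prod_{i=1}^n\frac{x_i-i+1}{N-i+1}\;.
\end{equation}
\end{lemma}

\begin{proof}
If $x_1=0$, both sides vanish. Otherwise, averaging over $V$ replaces
each factor $\eta(x)-\alpha$ by $\theta\,\one\{\sigma(x)\le x\}$; this
is also true for $x=N$. Reveal $\sigma(x_1),\dots,\sigma(x_n)$ in this
order. If $\sigma(x_j)\le x_j$ for all $j<i$, the $i-1$ values already
taken lie in $\{1,\dots,x_i\}$. So exactly $x_i-i+1$ of the $N-i+1$
remaining values are at most $x_i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rep}]
The constants and the functions $f_A$, with
$A=\{x_1<\dots<x_n\}$ a nonempty subset of $\Lambda_N$, span all
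functions on $\{0,1\}^{\Lambda_N}$. It is thus enough to show that
$E[L_Nf_A(\eta)]=0$ for these sets.

An exchange across a bond changes $f_A$ only if exactly one end of the
bond is in $A$, and it then moves that point to the other end. The
left boundary term of $L_Nf_A$ is zero unless $1\in A$, in which case
it is $f_A$ with the factor $\eta(1)-\alpha$ replaced by
\[
c_\alpha(\eta(1))\,\{1-2\eta(1)\}\;=\;\alpha-\eta(1)
\;=\;\{\eta(0)-\alpha\}-\{\eta(1)-\alpha\}\;.
\]
This corresponds to a move from $1$ to $0$. In the same way, the right
boundary term corresponds to a move from $N-1$ to $N$. Hence
\begin{equation}\label{dual}
L_Nf_A\;=\;\sum_{x\in A}\ \sum_{y=x\pm1,\;y\notin A}
\big\{f_{(A\setminus\{x\})\cup\{y\}}-f_A\big\}\;.
\end{equation}

By Lemma \ref{mom}, $E[f_A(\eta)]=\kappa\,z_1\cdots z_n$, where
$z_i=x_i-i+1$ and $\kappa$ depends on $A$ only through $n$. The moves
in \eqref{dual} preserve the order of the points. The move
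$x_i\to x_i\pm1$ therefore changes this expectation by $\pm p_i$,
where $p_i=\kappa\prod_{j\ne i}z_j$. These $2n$ numbers add up to
zero. Those absent from \eqref{dual} come in pairs $+p_i$, $-p_{i+1}$,
one pair for each $i$ such that $x_{i+1}=x_i+1$. For such an $i$ we
have $z_i=z_{i+1}$, so $p_i=p_{i+1}$ and the pair cancels. The terms
present in \eqref{dual} thus also add up to zero, that is,
$E[L_Nf_A(\eta)]=0$.
\end{proof}

\end{document}
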